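\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[headings]{fullpage}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Temperature patches with critical dissipation]{Global regularity of temperature patches for the 2D Boussinesq system with critical dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Boussinesq system, Stokes-transport system, temperature patches, critical dissipation, infinite Prandtl number limit.}

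\begin{abstract}
We consider non-constant temperature patches for the 2D non-diffusive Boussinesq system with dissipation $\Lambda^{2\alpha}$. In the critical case $\alpha=\frac12$ the velocity of a patch is in general only log-Lipschitz. We prove that the patch solution is nevertheless global and unique, and that its boundary keeps its $C^{k+\gamma}$ regularity ($k\ge1$, $0<\gamma<1$) or its $W^{k,\infty}$ regularity ($k\geq2$) without any loss. This answers a question of Khor and Xu. The bounds are uniform in the Prandtl number, the proof covers all $\alpha\in[\frac12,1)$, and the patches converge to those of the fractional Stokes-transport system. The threshold $\frac12$ is sharp for such a statement: for each $\alpha<\frac12$ there is a $C^\infty$ patch from which the Stokes-transport system has no $C^{1+\gamma}$ patch solution on any time interval.
\end{abstract}
\maketitle
\tableofcontents

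\section{Introduction}
This paper concerns the non-diffusive Boussinesq-Navier-Stokes system
\begin{equation*}
(\mathrm B_\alpha)\quad\left\{\begin{aligned}
\partial_t\theta+u\cdot\nabla\theta&=0,\qquad\qquad (t,x)\in\RR_+\times\DD,\\
\ep(\partial_tu+u\cdot\nabla u)+\Lambda^{2\alpha}u&=-\nabla\Pi+\theta e_2,\\
\dv u&=0,\\
(u,\theta)|_{t=0}&=(u_0,\theta_0),
\end{aligned}\right.
\end{equation*}
where $\DD$ is $\RR^2$ or $\TT^2=(\RR/2\pi\mathbb Z)^2$, $\Lambda=(-\Delta)^{1/2}$, and $\ep=1/\mathrm{Pr}\in[0,1]$ is the inverse Prandtl number. The unknowns $u,\theta,\Pi$ are the velocity, temperature and pressure of a buoyant fluid. On $\TT^2$ we subtract the mean from the force and take $u$ of mean zero. For $\ep>0$ this is a change of frame, which only translates the patch. For $\ep=0$ no initial velocity is prescribed, and we obtain the fractional Stokes-transport system
\begin{equation*}
(\mathrm{ST}_\alpha)\qquad\partial_t\theta+u\cdot\nabla\theta=0,\qquad u=-\nabla^\perp\partial_1\Lambda^{-2-2\alpha}\theta .
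\end{equation*}
The ranges $\alpha>\frac12$, $\alpha=\frac12$ and $\alpha<\frac12$ are called subcritical, critical and supercritical.

For $\alpha=1$, global regularity is due to Chae \cite{C06} and Hou and Li \cite{HL05}. The critical case was treated by Hmidi, Keraani and Rousset \cite{HKR10} for $\theta_0\in L^2\cap B^0_{\infty,1}$, and by Cobb \cite{Cobb} for $(\mathrm{ST}_{1/2})$ in a similar class. These two results require a continuous temperature.

The \textit{temperature patch problem} concerns discontinuous data $\theta_0=\bar\theta_0\one_{D_0}$. If $X_t$ is the flow of $u$ and $D(t)=X_t(D_0)$, one asks whether $\partial D(t)$ remains as regular as $\partial D_0$. For vortex patches this was proved by Chemin \cite{Ch93} and by Bertozzi and Constantin \cite{BC93}. For $(\mathrm B_1)$ it was proved by Danchin and Zhang \cite{DZ17}, Gancedo and Garc\'ia-Ju\'arez \cite{GG17} and, at all orders, Chae, Miao and Xue \cite{CMX22}. Grayer II \cite{Gr23} treated $(\mathrm{ST}_1)$.

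For $\frac12<\alpha<1$, Khor and Xu \cite{KX22} propagated $C^{1+\gamma}$ regularity with $\gamma\le2\alpha-1$. Lazar, Xue and Yang \cite{LXY1} reached $C^{k+\gamma}$ for all $k$ and the same $\gamma$, uniformly in $\ep$. In \cite{LXY2} they recently obtained every exponent up to $W^{3,\infty}$ on $\RR^2$, for $\frac12<\alpha\le1$, and an extension to higher order is indicated in \cite{MY26}.

In all these works the velocity is Lipschitz. Khor and Xu asked whether patch solutions are unique when $\alpha=\frac12$, and which boundary regularity they keep. The question is restated in \cite[Remark 1.2]{LXY1}, and this case is excluded in \cite{LXY2}. The obstacle is that the kernel of $(\mathrm{ST}_{1/2})$, namely $x_2x/(2\pi|x|^3)$, is even. The cancellation used for vortex patches is then absent, and $\nabla u$ diverges logarithmically at the boundary even of a smooth patch. For other patch problems with non-Lipschitz velocity, the global results of Elgindi \cite{E14} and of Tan, Xue and Xue \cite{TXX} lose an arbitrarily small part of the H\"older exponent.

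We now fix the setting. For a positive integer $m$, the symbol $C^m$ always stands for $W^{m,\infty}$. Let $k\ge1$ and $\gamma\in[0,1)$ with $k+\gamma>1$.
\begin{enumerate}[(H1)]
\item $D_0=\{\varphi_0>0\}$ is bounded and simply connected, $\varphi_0\in C^{k+\gamma}(\DD)$, and $W_0:=\nabla^\perp\varphi_0$ does not vanish on $\partial D_0=\{\varphi_0=0\}$.
\item $\theta_0=\bar\theta_0\one_{D_0}$, with $\bar\theta_0\in C^{k-1+\mu}(\overline{D_0})$ for some $\mu\in(\gamma,1)$.
\item If $\ep>0$, then $u_0\in L^2$ is divergence-free and $\partial_{W_0}^j\omega_0\in L^p$ for $0\le j\le k-1$ and $p\in\mathcal P$.
\end{enumerate}
Here $\omega=\partial_1u_2-\partial_2u_1$ and $\partial_Wf=\dv(Wf)$. The set $\mathcal P$ is $(2,\infty)$ if $\alpha=\frac12$, and consists of one finite exponent $p>\frac2{2\alpha-1}$ if $\alpha>\frac12$. For a simple closed curve with arclength parametrization $Z:\RR/\ell\mathbb Z\to\DD$ we put
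\[
\|\partial D\|_{r}:=\ell+\ell^{-1}+\|Z'\|_{C^{r-1}}+\sup_{s\ne s'}\frac{\operatorname{dist}(s,s')}{\operatorname{dist}(Z(s),Z(s'))}.
\]
By a solution we mean a weak solution with $\theta\in L^\infty_T(L^1\cap L^\infty)$ for all $T$. If $\ep>0$ we also require
\begin{equation}\label{class}
u\in L^\infty_T(L^2)\cap L^2_T(H^\alpha)\cap L^1_T(LL),\qquad\nabla u\in L^\infty_T(L^p)\ \text{ for some }p\in(2,\infty),
\end{equation}
where $LL$ is the space of bounded log-Lipschitz functions.

\begin{theorem}\label{thm:main}
Let $\alpha\in[\frac12,1)$ and $\ep\in[0,1]$, and assume \textup{(H1)--(H3)}. Then $(\mathrm B_\alpha)$ has a unique global solution. It is given by $\theta(t)=(\bar\theta_0\circ X_t^{-1})\one_{D(t)}$, and for every $T>0$
\begin{equation}\label{main}
\sup_{0\le t\le T}\|\partial D(t)\|_{k+\gamma}\le C .
\end{equation}
The constant is independent of $\ep$ and depends on $u_0$ only through the norms in \textup{(H3)}.
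\end{theorem}

\begin{remark}
The main new case is $\alpha=\frac12$. Taking $k=2$ and $\gamma=0$ shows that bounded curvature persists there, which is false for vortex patches \cite{KL23}. For $\alpha>\frac12$ the theorem removes the restriction $\gamma\le2\alpha-1$ of \cite{LXY1} at every order, but \cite{LXY1,LXY2} allow rougher profiles in their ranges. We do not treat $\alpha=1$, for which we refer to those papers.
\end{remark}

\begin{theorem}\label{thm:limit}
Let $\alpha\in[\frac12,1)$, let $\theta_0$ satisfy \textup{(H1)--(H2)}, and let $u_0^\ep$ be bounded in the norms of \textup{(H3)}. As $\ep\to0$, the solutions $(u^\ep,\theta^\ep)$ converge to the solution $(u,\theta)$ of $(\mathrm{ST}_\alpha)$. More precisely, $\theta^\ep\to\theta$ in $C([0,T];L^q)$ for $1\le q<\infty$, $u^\ep\rightharpoonup u$ in $L^2_T(\dot H^\alpha)$, and $\partial D^\ep(t)\to\partial D(t)$ in $C^r$ for every $r<k+\gamma$, uniformly on $[0,T]$.
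\end{theorem}

Our last result shows that Theorem \ref{thm:main} fails for every $\alpha<\frac12$, whatever $k$ and $\gamma$.

\begin{theorem}\label{thm:sharp}
Let $0<\alpha<\frac12$.
\begin{enumerate}[(1)]
\item Suppose that $\one_{D(t)}$ solves $(\mathrm{ST}_\alpha)$ on $[0,T]$ with $\sup_t\|\partial D(t)\|_{1+\gamma}<\infty$, for some $T,\gamma>0$. Then $\partial D_0$ is $C^\infty$ wherever its outer normal $\nu$ satisfies $\nu_2>0$.
\item There is a bounded simply connected $C^\infty$ domain $D_0$ for which no such solution exists, for any $T,\gamma>0$.
\item For this $D_0$ and $u_0=0$, let $(u^\ep,\one_{D^\ep(t)})$ be weak solutions of $(\mathrm B_\alpha)$ satisfying the energy inequality. Then $\sup_{t\le T}\|\partial D^\ep(t)\|_{1+\gamma}\to\infty$ as $\ep\to0$, for all $T,\gamma>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
The mechanism is the Rayleigh-Taylor instability, well known for the Muskat problem $\alpha=0$ \cite{CG07}. We do not decide what happens for $\alpha<\frac12$ at a fixed finite Prandtl number.
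\end{remark}

Let us describe the proof of Theorem \ref{thm:main}. As in \cite{HKR10,LXY1}, we use the unknown $\Gamma=\omega-\partial_1\Lambda^{-2\alpha}\theta$. It splits $u$ into a Stokes part and a remainder which is almost twice differentiable, uniformly in $\ep$. Losing estimates in the spirit of \cite{BCh94,E14,TXX} then propagate the regularity of the tangent field $W$, but with a loss proportional to time. Two observations take us beyond this.

First, the unbounded part of $\nabla u$ is a shear along $W$, and $W\wedge\xi$ is conserved by the linearized flow. In the moving norm $|\xi|+\lambda|W\wedge\xi|$ the log-Lipschitz constant of $u$ is therefore $O(1/\lambda)$. This makes the loss arbitrarily small on any time interval, at every order of tangential differentiation.

Second, the shear moves particles along the boundary but does not turn its tangent. In the equation for the unit tangent, the singular kernel is multiplied by two factors which vanish on the diagonal. This gives a linear estimate in the exact initial norm and recovers the loss.

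Section \ref{s2} collects the tools. Sections \ref{s3} and \ref{s4} prove the a priori estimates, first with a small loss and then without. Section \ref{s5} completes the proofs of Theorems \ref{thm:main} and \ref{thm:limit}, and Section \ref{s6} proves Theorem \ref{thm:sharp}. The striated estimates are proved in Section \ref{s7}.

\textbf{Notations.}
\begin{itemize}
\item $a^\perp=(-a_2,a_1)$, $a\wedge b=a^\perp\cdot b$, $\langle x\rangle=(1+|x|^2)^{1/2}$, and $D_t=\partial_t+u\cdot\nabla$.
\item $\chi$ is a smooth radial function, equal to $1$ for $|\xi|\le\frac34$ and supported in $|\xi|\le\frac43$. We set $S_q=\chi(2^{-q}D)$, $\Delta_{-1}=S_0$, and $\Delta_q=S_{q+1}-S_q$ for $q\ge0$.
\item $C^s=B^s_{\infty,\infty}$ unless $s$ is a positive integer. A bound in $C^{s-}$ means a bound in $C^{s'}$ for each $s'<s$.
\item Functions on $\TT^2$ are viewed as periodic functions on $\RR^2$ when we convolve them.
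\end{itemize}

\section{Definitions and auxiliary lemmas}\label{s2}
\subsection{Striated estimates}
For a divergence-free field $W$, put $Y_1=W$ and $Y_{i+1}=\partial_WY_i$. For an operator $P$, put $\ad P=[\partial_W,P]$. Then
\begin{equation}\label{leib}
\partial_W^j(Pf)=\sum_{i=0}^j\binom ji(\ad^iP)\,\partial_W^{j-i}f .
\end{equation}
A \textit{multiplier of order $\sigma$} is an operator $P=(\mathrm{Id}-\Delta_{-1})m(D)$ with $|\nabla^lm(\xi)|\le C_l|\xi|^{\sigma-l}$ for $|\xi|\ge\frac12$ and all $l$. The next lemma is a variant of the striated calculus of \cite{Ch93,CMX22,LXY1} in which Lipschitz bounds on the $Y_i$ are not used.

\begin{lemma}\label{lem:str}
Let $0\le i\le j$, let $Y_1,\dots,Y_j$ be Lipschitz, and let $P$ be a multiplier of order $\sigma$. In \textup{(1)--(4)} the bounds depend on $W$ only through the $C^{1-}$ bounds of $Y_1,\dots,Y_j$.
\begin{enumerate}[(1)]
\item If $|s|<1$ and $|s-\sigma|<1$, then $\ad^iP$ is bounded from $C^s$ to $C^{s-\sigma-}$.
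\item If $\sigma=-1$, $P$ has kernel $K$, and $Y_{j+1}$ is Lipschitz, then
\[
f\mapsto(\ad^{j+1}P)f(x)-\int\big(Y_{j+1}(x)-Y_{j+1}(y)\big)\cdot\nabla K(x-y)f(y)\,\dd y
\]
is bounded from $L^\infty$ to $C^{1-}$.
\item If $\sigma=0$, $\dv u=0$ and $0<(i+1)\delta<1$, then
\[
\|(\ad^i[P,u\cdot\nabla])f\|_{C^{-(i+1)\delta}}\le C\|f\|_{L^\infty}\sum_{l\le i}\|\partial_W^lu\|_{C^{1-\delta}} .
\]
\item $\partial_W^i\Delta_{-1}f$ is bounded in $C^{1-}$ by $C\|\Delta_{-1}f\|_{L^\infty}$.
\item $\ad^iS_n$ is bounded on $L^p$ uniformly in $n$, in terms of the Lipschitz norms of $Y_1,\dots,Y_j$.
\end{enumerate}
\end{lemma}

\subsection{Auxiliary lemmas}
We use the classical tame estimates, valid for all real $r>0$:
\begin{equation}\label{tame}
\|fg\|_{C^r}\le C\big(\|f\|_{L^\infty}\|g\|_{C^r}+\|g\|_{L^\infty}\|f\|_{C^r}\big),\qquad\|H(f)\|_{C^r}\le C(1+\|f\|_{C^r}).
\end{equation}
In the second one, $f$ takes values in a fixed compact set and $C$ is proportional to the $C^{\lfloor r\rfloor+1}$ norm of $H$ there. We also use that, for a bounded Lipschitz domain $D_0$,
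\begin{equation}\label{mult}
\|\one_{D_0}f\|_{C^{-s}}\le C\|f\|_{C^{-s}},\qquad0<s<1;
\end{equation}
see \cite[Section 4.6.3]{RS96}.

\begin{lemma}\label{lem:comp}
Let $X$ be a measure-preserving homeomorphism of $\DD$ such that
\begin{equation}\label{hold}
|X^{\pm1}(x)-X^{\pm1}(y)|\le C|x-y|^{1-\eta}\qquad\text{for }|x-y|\le1,
\end{equation}
with $\eta\le\frac14$. Let $0<s<1$. Composition with $X^{\pm1}$ is bounded from $C^s$ to $C^{(1-\eta)s}$. It is bounded from $C^{-s}$ to $C^{-s-4\eta}$ if $s+4\eta<1$.
\end{lemma}
\begin{proof}
The first claim is clear. The norm of $B^s_{1,1}$ is equivalent to $\|\psi\|_{L^1}+\iint_{|x-y|\le1}\frac{|\psi(x)-\psi(y)|}{|x-y|^{2+s}}$. Since $\frac{2+s}{1-\eta}\le2+s+4\eta$, a change of variables shows that composition maps $B^{s+4\eta}_{1,1}$ to $B^s_{1,1}$. The second claim follows by duality.
\end{proof}

The following frequency-localized maximum principle is due to Wang and Zhang \cite{WZ11}.
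\begin{lemma}\label{lem:max}
Let $0<\beta<2$ and $q\ge0$, and let $f=\Delta_qg$ be a bounded function on $\RR^d$. If $f(x_0)=\|f\|_{L^\infty}$, then $\Lambda^\beta f(x_0)\ge c\,2^{q\beta}\|f\|_{L^\infty}$.
\end{lemma}
\begin{proof}
By scaling, take $q=0$. Choose $\psi\in\mathcal S$ with $\int\psi=1$ and with spectrum in $|\xi|<\frac12$. Then $\psi*f=0$, so
\[
f(x_0)=\int\psi(x_0-y)\big(f(x_0)-f(y)\big)\dd y\le C\int\frac{f(x_0)-f(y)}{|x_0-y|^{d+\beta}}\,\dd y=C'\Lambda^\beta f(x_0).\qedhere
\]
\end{proof}

\section{Persistence of the boundary regularity with a small loss}\label{s3}
\subsection{The regularized system}
Extend $\bar\theta_0$ to $\DD$. For $n\ge1$, replace $\bar\theta_0$ by $S_n\bar\theta_0$, $u_0$ by $S_nu_0$, and the force $\theta e_2$ by $S_n\theta\,e_2$. The resulting system has a global solution whose velocity is smooth in $x$. Indeed, $u\mapsto S_n\theta$ is Lipschitz from $L^1_t(L^2)$ to every $L^\infty_t(H^m)$ on bounded sets of Lipschitz fields, which gives local existence by iteration. The source in the vorticity equation is bounded in every $H^m$, so the Beale-Kato-Majda criterion gives global existence. For $\ep=0$ the flow solves an ordinary differential equation with a smooth kernel.

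Thus $X_t$ is a smooth diffeomorphism, and $\theta=\bar\theta\one_{D(t)}$ with $\bar\theta=(S_n\bar\theta_0)\circ X_t^{-1}$ smooth. This justifies the computations below. \textit{In Sections \ref{s3} and \ref{s4} we work with this system on a fixed interval $[0,T]$. Constants are independent of $n$ and $\ep$, and ``$f\in E$'' means that $f$ is bounded in $E$ uniformly in $n$ and $\ep$.} In particular $\theta\in L^\infty_T(L^1\cap L^\infty)$.

Put $\cR=S_n\partial_1\Lambda^{-2\alpha}$ and $\Gamma=\omega-\cR\theta$. If $\ep=0$ then $\Gamma=0$. Otherwise
\begin{equation}\label{Gam}
\ep D_t\Gamma+\Lambda^{2\alpha}\Gamma=\ep F,\qquad F=[\cR,u\cdot\nabla]\theta .
\end{equation}
We write $F=F^\flat+F^\sharp$ according to $\cR=\cR^\flat+\cR^\sharp$, where $\cR^\flat=\Delta_{-1}\cR$. The multiplier $\cR^\sharp$ is of order $0$. Since $\alpha<1$, the kernel of $\nabla\cR^\flat$ is integrable, and
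\begin{equation}\label{flat}
F^\flat=\dv\cR^\flat(u\theta)-u\cdot\nabla\cR^\flat\theta,\qquad\|F^\flat\|_{L^p\cap L^\infty}\le C\|u\|_{L^\infty}.
\end{equation}
Next we split $u=v+w$, where
\begin{equation}\label{K}
v=K*\theta,\qquad K=\nabla^\perp\partial_1\Phi,\qquad\widehat\Phi(\xi)=-(1-\chi(\xi))\chi(2^{-n}\xi)|\xi|^{-2-2\alpha}.
\end{equation}
Convolution with $K$ is a multiplier of order $-1$, uniformly in $n$, and
\begin{equation}\label{w}
\nabla w=\Delta_{-1}\nabla u+(\mathrm{Id}-\Delta_{-1})\nabla\nabla^\perp\Delta^{-1}\Gamma .
\end{equation}

\begin{proposition}\label{prop:ap}
Let $p\in\mathcal P$.
\begin{enumerate}[(1)]
\item $\sqrt\ep\,u\in L^\infty_T(L^2)$, $u\in L^2_T(\dot H^\alpha\cap L^\infty)$, and $\Gamma,\nabla u\in L^\infty_T(L^p)$.
\item Let $\ep>0$, and let $f$ be Lipschitz and $p$-integrable in $x$, with no uniformity required. Suppose that $\ep D_tf+\Lambda^{2\alpha}f=h$, with $f(0)\in C^{1-2\alpha-}$, $h\in L^1_T(C^{1-2\alpha-})$ and $f\in L^1_T(C^{-1})$. Then $f\in L^1_T(C^{1-})$.
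\item $\Gamma,\nabla w,u\in L^1_T(C^{1-})$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Sobolev embedding bounds the force in $\dot H^{-\alpha}$ and $\cR\theta$ in $L^p$. The energy identity then gives $\ep\|u(t)\|_{L^2}^2+\int_0^t\|\Lambda^\alpha u\|_{L^2}^2\le C$. Moreover,
\begin{equation}\label{uinf}
\|\nabla u\|_{L^p}\le C(1+\|\Gamma\|_{L^p}),\qquad\|u\|_{L^\infty}\le C\big(\|\Lambda^\alpha u\|_{L^2}+\|\nabla u\|_{L^p}\big).
\end{equation}
It remains to bound $\|\Gamma\|_{L^p}$ when $\ep>0$. Put $\psi=|\Gamma|^{p-2}\Gamma$ and $\delta_zf=f(\cdot+z)-f$. As in \cite{CL12}, the inequality $(a-b)(|a|^{p-2}a-|b|^{p-2}b)\ge c|a-b|^p$ gives
\[
\int\psi\,\Lambda^{2\alpha}\Gamma\ge c\,\mathcal D,\qquad\mathcal D:=\int_{\RR^2}\frac{\|\delta_z\Gamma\|_{L^p}^p}{|z|^{2+2\alpha}}\,\dd z .
\]
The kernel $R$ of $\cR^\sharp$ satisfies $|\nabla R(z)|\le C|z|^{-3}\langle z\rangle^{-2}$. The commutator defining $F^\sharp$ has kernel $(u(y)-u(x))\cdot\nabla R(x-y)$, whose integral in $x$ vanishes. So in $\int F^\sharp\psi$ we may replace $\psi(x)$ by $\psi(x)-\psi(y)$. Since $\|\delta_zu\|_{L^p}\le|z|\|\nabla u\|_{L^p}$, H\"older's inequality, first in space and then in $z$, yields
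\[
\Big|\int F^\sharp\psi\Big|\le C\|\nabla u\|_{L^p}\|\Gamma\|_{L^p}^{p-2}\int\frac{\|\delta_z\Gamma\|_{L^p}}{|z|^2\langle z\rangle^2}\,\dd z\le C\|\nabla u\|_{L^p}\|\Gamma\|_{L^p}^{p-2}\mathcal D^{1/p}.
\]
Multiply \eqref{Gam} by $\psi/\ep$. Using $\ep\le1$, Young's inequality, \eqref{flat} and \eqref{uinf}, we get
\[
\tfrac{\dd}{\dd t}\|\Gamma\|_{L^p}^p\le C(1+\|\Lambda^\alpha u\|_{L^2})(1+\|\Gamma\|_{L^p}^p).
\]
Gr\"onwall's lemma concludes.

(2) Morrey's inequality gives $|u(x)-u(y)|\le C|x-y|^{1-2/p}$. Hence
\[
\|[u\cdot\nabla,\Delta_q]f\|_{L^\infty}\le C2^{2q/p}\|f\|_{L^\infty}.
\]
We evaluate the equation for $\Delta_qf$, $q\ge0$, at a maximum point of $|\Delta_qf|$, apply Lemma \ref{lem:max} and integrate in time:
\[
2^{2\alpha q}\|\Delta_qf\|_{L^1_T(L^\infty)}\le C\big(\|\Delta_qf(0)\|_{L^\infty}+\|\Delta_qh\|_{L^1_T(L^\infty)}+2^{2q/p}\|f\|_{L^1_T(L^\infty)}\big).
\]
Given $s\in(0,1)$, we may choose $p\in\mathcal P$ with $2\alpha-\frac2p>s$. Then $\|f\|_{L^1_T(C^s)}\le C(1+\|f\|_{L^1_T(L^\infty)})$. The last term is absorbed by interpolation between $C^s$ and $C^{-1}$.

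(3) By the definition of $\mathcal P$, $\bigcap_{p\in\mathcal P}C^{-2/p}\subset C^{1-2\alpha-}$. We have $\Gamma(0)\in L^p\subset C^{-2/p}$. By \eqref{flat} and Lemma \ref{lem:str}(3) with $i=0$, also $F\in L^1_T(C^{-2/p})$. So (2) applies to $\Gamma$. The other two bounds follow from \eqref{K} and \eqref{w}.
\end{proof}

\subsection{Losing estimates in a moving norm}
Put $K_q=\Delta_qK$ for $q\geq-1$, and $v_N=\sum_{q\le N}K_{q-1}*\theta$ for $N\ge1$, with $v_0=0$. Let $A_N$ be the matrix defined by $A_N\xi=\xi\cdot\nabla v_N$. It is trace-free, and $\|A_N\|_{L^\infty}\le\kappa_0N$ for a constant $\kappa_0$ which depends only on $\alpha$ and $\|\bar\theta_0\|_{L^\infty}$. Define
\[
\cL Y(x)=\int\big(Y(x)-Y(y)\big)\cdot\nabla K(x-y)\,\theta(y)\,\dd y .
\]
For divergence-free $V$ we have $\partial_Vv=\cL V+K*\partial_V\theta$. For a fixed $s\in(0,1)$ put $g(t)=1+\|\nabla w(t)\|_{C^s}$, so that $g\in L^1(0,T)$.

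\begin{lemma}\label{lem:L}
Let $\xi=x-x'\neq0$ and $N=\lfloor\log_2^+(1/|\xi|)\rfloor$. Then $\|\cL Y\|_{L^\infty}\le C\|Y\|_{C^s}$, and
\begin{align}
|u(x)-u(x')-A_N(x)\xi|&\le Cg|\xi|,\label{L1}\\
\big|\cL Y(x)-\cL Y(x')-A_N(x)\big(Y(x)-Y(x')\big)\big|&\le C\|Y\|_{C^s}\min(|\xi|,1)^s .\label{L2}
\end{align}
For divergence-free $V$ and every $N\ge0$,
\begin{equation}\label{L3}
\|\partial_V(v-v_N)\|_{L^\infty}\le C2^{-Ns}\big(\|V\|_{C^s}+\|\partial_V\theta\|_{C^{s-1}}\big).
\end{equation}
The constants are locally uniform in $s\in(0,1)$.
\end{lemma}
\begin{proof}
We have $\|\nabla^lK_q*\theta\|_{L^\infty}\le C2^{q(l-1)}$. Using $l=0$ for $q\ge N$ and $l=2$ for $q<N$ gives \eqref{L1}.

Let $\cL_q$ be defined with $K_q$ in place of $K$. Then $\|\cL_qY\|_{L^\infty}\le C2^{-qs}\|Y\|_{C^s}$. This gives the bound on $\cL Y$, the estimate \eqref{L3}, and the terms $q\ge N$ in \eqref{L2}. For $q<N$,
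\begin{align*}
\cL_qY(x)-\cL_qY(x')={}&\big(Y(x)-Y(x')\big)\cdot(\nabla K_q*\theta)(x)\\
&+\int\big(Y(x')-Y(y)\big)\cdot\big(\nabla K_q(x-y)-\nabla K_q(x'-y)\big)\theta(y)\,\dd y .
\end{align*}
The integral is at most $C|\xi|2^{q(1-s)}\|Y\|_{C^s}$. Summing over $q<N$ proves \eqref{L2}.
\end{proof}

We call a divergence-free field $V$ \textit{transported} if $D_tV=\partial_Vu$. Then $\partial_V$ commutes with $D_t$, and in particular $D_t\partial_V\theta=0$. The next proposition is the key point of this section.

\begin{proposition}\label{prop:lose}
Let $J=[t_0,t_1]\subset[0,T]$ and $0<\eta<s<1$. Assume one of the following.
\begin{enumerate}[(a)]
\item $4\kappa_0|J|\le\eta$.
\item There are transported fields $V^0,V^1,V^2$ and a constant $M$ such that, on $J\times\DD$,
\[
|V^i|+\sup_N|A_NV^i|\le M\quad(i=0,1,2),\qquad\max_i|V^i|\ge1/M .
\]
\end{enumerate}
Then the flow between any two times of $J$ satisfies \eqref{hold}. Moreover, if $Y$ has bounded $C^s$ norm on $J$ and solves
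\begin{equation}\label{Yeq}
D_tY=\cL Y+Y\cdot\nabla w+f,
\end{equation}
then $\|Y\|_{L^\infty(J;C^{s-\eta})}\le C\big(\|Y(t_0)\|_{C^s}+\|f\|_{L^1(J;C^s)}\big)$.
\end{proposition}

\begin{proof}
\textit{Step 1: the moving norm.} Along a trajectory $x(t)$ put
\[
|\xi|_t=|\xi|+\lambda\sum_i|V^i(x(t),t)\wedge\xi|,
\]
with $\lambda=0$ in case (a). We claim that $\lambda$ can be chosen so that, for some $\kappa$ with $4\kappa|J|\le\eta$, the following holds. If $\dot\xi=A_{N(t)}(x(t))\xi+e$, for any choice of $N(t)$, then
\begin{equation}\label{ode}
\Big|\frac{\dd}{\dd t}|\xi|_t\Big|\le(\kappa N+Cg)|\xi|_t+C|e|.
\end{equation}
In case (a) this holds with $\kappa=\kappa_0$. In case (b), choose $i$ with $|V^i|\ge1/M$ at the point considered, and expand $\xi$ in the basis $V^i,(V^i)^\perp$. This gives
\[
|A_N\xi|\le C_M\big(|\xi|+N|V^i\wedge\xi|\big)\le\Big(C_M+\frac{C_MN}{\lambda}\Big)|\xi|_t,
\]
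with $C_M$ independent of $\lambda$. Since $A_N$ is trace-free, $V\wedge A_N\xi=-(A_NV)\wedge\xi$. Hence, for each $i$,
\[
\frac{\dd}{\dd t}(V^i\wedge\xi)=(\partial_{V^i}u-A_NV^i)\wedge\xi+V^i\wedge e=O(g|\xi|+|e|).
\]
Here we used that $v=v_N$ for large $N$, so that $|\partial_{V^i}v|\le M$. Thus \eqref{ode} holds with $\kappa=C_M/\lambda$, and we take $\lambda$ large. From now on constants may depend on $\lambda$.

\textit{Step 2: the flow.} Let $x'(t)$ be another trajectory. Put $\xi=x-x'$ and $\varrho=|\xi|_t$, and take $N$ as in Lemma \ref{lem:L}. Then $\varrho\approx|\xi|$ and $N\le2\log^+(1/\varrho)+C$. By \eqref{L1} and \eqref{ode},
\begin{equation}\label{rho}
|\dot\varrho|\le\big(2\kappa\log^+(1/\varrho)+Cg\big)\varrho .
\end{equation}
Integrating forward and backward gives \eqref{hold}, with the exponent $e^{-2\kappa|J|}\ge1-\eta$.

\textit{Step 3: the field $Y$.} Put $\zeta=Y(x(t),t)-Y(x'(t),t)$ and $s(t)=s-4\kappa(t-t_0)\geq s-\eta$. Define
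\[
\Theta=|\zeta|_t\min(\varrho,1)^{-s(t)},\qquad m(t)=\|Y(t)\|_{L^\infty}+\sup_{x\neq x'}\Theta\approx\|Y(t)\|_{C^{s(t)}} .
\]
By \eqref{L2}, $\dot\zeta=A_N\zeta+e$ with $|e|\le C(gm+\|f\|_{C^s})\min(\varrho,1)^{s(t)}$. When we differentiate $\Theta$, the estimates \eqref{ode} and \eqref{rho} each contribute at most $2\kappa\log^+(1/\varrho)\Theta$ to the logarithmic terms. The derivative of $s(t)$ contributes $-4\kappa\log^+(1/\varrho)\Theta$. Therefore $\dot\Theta\le C(gm+\|f\|_{C^s})$. The same bound holds for $|D_tY|$. Gr\"onwall's lemma for $m$ finishes the proof.
\end{proof}

\subsection{Continuation in time}
Let $W=\nabla^\perp(\varphi_0\circ X_t^{-1})$. This field is transported and tangent to $\partial D(t)$. Put $\gamma_0=\gamma$ if $k=1$, and $\gamma_0=\frac12$ otherwise.

\begin{proposition}\label{prop:base}
We have $W\in L^\infty_T(C^{\gamma_0-})$ and $|W|\ge c$ on $\partial D(t)$. Condition \textup{(b)} holds on $[0,T]$. In particular, $X_t$ satisfies \eqref{hold} for every $\eta>0$.
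\end{proposition}
\begin{proof}
Choose a smooth function $\psi$ which vanishes near $\partial D_0$ and equals $1$ outside a compact set on which $W_0\ne0$. Let $V^0=W$, and let $V^1,V^2$ be the transported fields with data $\nabla^\perp(\psi\cos x_1)$ and $\nabla^\perp(\psi\sin x_1)$. Initially $\max_i|V^i|\ge c$. By tangency and \eqref{mult},
\[
\partial_{V^i}\theta|_{t=0}=\one_{D_0}\dv\big(V^i(0)S_n\bar\theta_0\big)\in C^{\gamma_0-1}.
\]
Each $V^i$ solves \eqref{Yeq} with $f=K*\partial_{V^i}\theta$.

Suppose that $V^i\in C^{\gamma_0-}$ and $\partial_{V^i}\theta\in C^{\gamma_0-1-}$ on $[0,t_0]$, uniformly in time. This is true for $t_0=0$. Put $\eta=\gamma_0/16$ and $t_1=\min(T,t_0+\eta/(4\kappa_0))$. Condition (a) holds on $[t_0,t_1]$. There, Proposition \ref{prop:lose} and Lemma \ref{lem:comp} give first $\partial_{V^i}\theta\in C^{\gamma_0/2-1}$, and then $V^i\in C^{\gamma_0/4}$.

We now use \eqref{L3} with $s=\gamma_0/4$ on all of $[0,t_1]$. It shows that $\sup_N|A_NV^i|\le C$, and that along trajectories
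\[
\big|D_t|V^i|\big|\le(\kappa_0N+Cg)|V^i|+C2^{-Ns}\qquad\text{for every }N\ge0 .
\]
Taking $N=\lceil s^{-1}\log_2^+(1/|V^i|)\rceil$, we get $\big|D_t|V^i|\big|\le C\big(g+\log^+(1/|V^i|)\big)|V^i|$. So a positive lower bound on $|V^i|$ at time $0$ gives one along the whole trajectory. Thus (b) holds on $[0,t_1]$, and $|W|\ge c$ on the boundary.

Finally we apply Proposition \ref{prop:lose} and Lemma \ref{lem:comp} again, now from time $0$ and with arbitrarily small $\eta$. This restores the induction hypothesis on $[0,t_1]$. The time step is fixed, so we reach $T$ after finitely many steps.
\end{proof}

\section{Persistence of the $C^{k+\gamma}$ boundary regularity without loss}\label{s4}
We first propagate higher tangential derivatives. For $j\le k-1$ the fields $Y_j(0)$ are Lipschitz, and $\partial_W^j\bar\theta$ is transported with data in $C^\mu$. By Proposition \ref{prop:base},
\begin{equation}\label{theta}
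\partial_W^j\bar\theta\in L^\infty_T(C^{\mu-}),\qquad\partial_W^j\theta=\one_{D(t)}\partial_W^j\bar\theta\in L^\infty_T(L^\infty),\qquad0\le j\le k-1 .
\end{equation}

\begin{proposition}\label{prop:high}
For $0\le j\le k-1$, the functions $\partial_W^ju$, $\partial_W^j\Gamma$ and $\partial_W^j\nabla w$ belong to $L^1_T(C^{1-})$. For $1\le j\le k-1$, we have $Y_j\in L^\infty_T(C^{1-})$.
\end{proposition}
\begin{proof}
The case $j=0$ is Proposition \ref{prop:ap}. Let $j\geq1$, and assume the result for all smaller indices. We have $D_tY_j=\partial_W^jv+\partial_W^jw$. By \eqref{leib}, \eqref{theta} and Lemma \ref{lem:str}(1)--(2), applied with $j-1$ in place of $j$,
\[
\partial_W^jv-\cL Y_j\in L^\infty_T(C^{1-}).
\]
Also,
\[
\partial_W^jw-Y_j\cdot\nabla w=\sum_{i=1}^{j-1}\binom{j-1}{i}Y_{j-i}\cdot\partial_W^i\nabla w\in L^1_T(C^{1-}).
\]
So $Y_j$ solves \eqref{Yeq} with $f\in L^1_T(C^{1-})$. Proposition \ref{prop:lose}(b) gives $Y_j\in L^\infty_T(C^{1-})$. Lemma \ref{lem:str} is now available with the index $j$, and $\partial_W^ju\in L^1_T(C^{1-})$ follows.

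For $\ep>0$, apply $\partial_W^j$ to \eqref{Gam}:
\[
\ep D_t\partial_W^j\Gamma+\Lambda^{2\alpha}\partial_W^j\Gamma=\ep\,\partial_W^jF+[\Lambda^{2\alpha},\partial_W^j]\Gamma .
\]
We check the hypotheses of Proposition \ref{prop:ap}(2).
\begin{itemize}
\item We have $\partial_W^j\Gamma=\dv(W\partial_W^{j-1}\Gamma)\in L^1_T(C^{-1})$.
\item By \eqref{leib}, \eqref{theta} and Lemma \ref{lem:str}(3), $\partial_W^jF^\sharp\in L^1_T(C^{0-})$. By \eqref{flat} and Lemma \ref{lem:str}(4), $\partial_W^jF^\flat\in L^1_T(L^\infty)$.
\item For $P=(\mathrm{Id}-\Delta_{-1})\Lambda^{2\alpha}$, the commutator $[P,\partial_W^j]\Gamma$ is a sum of terms $(\ad^iP)\partial_W^{j-i}\Gamma$ with $i\ge1$. These lie in $L^1_T(C^{1-2\alpha-})$ by Lemma \ref{lem:str}(1), since $\alpha<1$. The two remaining terms, $\Delta_{-1}\Lambda^{2\alpha}\partial_W^j\Gamma$ and $\partial_W^j\Delta_{-1}\Lambda^{2\alpha}\Gamma$, lie in $L^1_T(L^\infty)$.
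\item At time $0$, $\partial_{W_0}^jS_n\omega_0\in L^p$ for $p\in\mathcal P$ by (H3) and Lemma \ref{lem:str}(5). Also $\partial_{W}^j\cR\theta\in C^{0-}$ by Lemma \ref{lem:str}(1),(4).
\end{itemize}
Hence $\partial_W^j\Gamma\in L^1_T(C^{1-})$. The bound for $\partial_W^j\nabla w$ follows from \eqref{w} and Lemma \ref{lem:str}(1),(4).
\end{proof}

\begin{proposition}\label{prop:top}
The regularized solutions satisfy \eqref{main}.
\end{proposition}
\begin{proof}
Put $r=k-1+\gamma>0$.

\textit{Step 1: parametrizations.} Parametrize $\partial D_0$ so that $z_0'=W_0(z_0)$, and put $z=X_t\circ z_0$. Then $z'=W(z)$ and $(f\circ z)'=(\partial_Wf)\circ z$. By Proposition \ref{prop:base}, $|z'|\approx1$ and $z'\in C^{\gamma_0/2}$. This controls the chord-arc ratio for nearby parameters, and \eqref{hold} controls it for the others. So
\begin{equation}\label{low}
\|\partial D(t)\|_{1+\gamma_0/2}\le C .
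\end{equation}
The change from the parameter of $z$ to arclength is uniformly bi-Lipschitz. If $k\ge2$, then $z^{(k-1)}=Y_{k-1}\circ z\in C^{1-}$, so this change and its inverse are bounded in $C^{k-}\subset C^r$. In both cases, the $C^r$ norms of a function on $\partial D(t)$ in the two parameters are uniformly equivalent. We denote either one by $\|\cdot\|_{C^r}$.

Let $\tau=z'/|z'|$, and let $\nu=\tau^\perp$ be the outer normal. It suffices to bound $\|\tau\|_{C^r}$, which is finite for each $n$. Since $\partial_tz'=z'\cdot\nabla u(z)$,
\begin{equation}\label{tau}
\partial_t\tau=\big(\nu\cdot(\tau\cdot\nabla u)\big)\nu .
\end{equation}

\textit{Step 2: the regular part.} Write $\nabla\theta=G-\bar\theta\nu\,\dd s|_{\partial D(t)}$, with $G=\one_{D(t)}\nabla\bar\theta$. Let $B$ be the matrix with columns $\partial_iw+K*G_i$. In the arclength parametrization $Z$,
\[
\nu\cdot(\tau\cdot\nabla u)=\nu\cdot B\tau-I,
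\]
where, with $b=\bar\theta\circ Z$,
\[
I(s)=\int\big[\nu(s)\cdot K(Z(s)-Z(s-h))\big]\,\big[\tau(s)\cdot\nu(s-h)\big]\,b(s-h)\,\dd h .
\]
On $\TT^2$, $K$ is replaced here by its periodization. Near the origin this only adds a uniformly smooth kernel.

Let $j\le k-1$. By \eqref{theta} and Lemma \ref{lem:str}(1),(4), $\partial_W^j\nabla\bar\theta\in L^\infty_T(C^{\mu-1-})$. Now $\partial_W^jG=\one_{D(t)}\partial_W^j\nabla\bar\theta$ and $\one_{D(t)}f=(\one_{D_0}\,f\circ X_t)\circ X_t^{-1}$. So \eqref{mult} and Lemma \ref{lem:comp} give $\partial_W^jG\in L^\infty_T(C^{\mu-1-})$. By Lemma \ref{lem:str}(1) and Proposition \ref{prop:high}, $\partial_W^jB\in L^1_T(C^{\mu-})$. Since $\mu>\gamma$, we obtain
\begin{equation}\label{B}
B\circ z\in L^1_T(C^r).
\end{equation}
We also have $\|b\|_{C^r}\le C$, because $\bar\theta\circ z=(S_n\bar\theta_0)\circ z_0$.

\textit{Step 3: the boundary integral.} We claim that
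\begin{equation}\label{I}
\|I\|_{L^\infty}\le C,\qquad\|I\|_{C^r}\le C(1+\|\tau\|_{C^r}).
\end{equation}
Let $\Phi_\infty$ have Fourier transform $-(1-\chi)|\xi|^{-2-2\alpha}$. It is radial, it decreases rapidly with all its derivatives at infinity, and it equals $c_\alpha|x|^{2\alpha}$ plus a smooth function. Moreover,
\[
\Phi=\Phi_\infty-2^{-2\alpha n}\Phi_\infty(2^n\cdot).
\]
Writing $\Phi(x)=\phi(|x|)$, we deduce that for every $l\ge0$
\begin{equation}\label{phi}
\sup_{\varrho>0}\varrho^l|\phi^{(l+1)}(\varrho)|+\int_0^\infty\sup_{h/2\le\varrho\le h}\varrho^l|\phi^{(l+2)}(\varrho)|\,\dd h\le C_l .
\end{equation}
Indeed, this holds for $\Phi_\infty$, because $(\varrho^{2\alpha})''$ is locally integrable if $\alpha>\frac12$ and \textit{vanishes} if $\alpha=\frac12$. The rescaling multiplies both terms by $2^{n(1-2\alpha)}\le1$.

Write $Z(s)-Z(s-h)=h\,a_h(s)$, with $a_h=\int_0^1\tau(\cdot-\vartheta h)\,\dd\vartheta$. By \eqref{low}, there is $h_0>0$ such that $\frac12\le|a_h|\le1$ for $|h|\le h_0$. On the rest of the curve the kernel is uniformly smooth, by the chord-arc bound. That part satisfies \eqref{I} by \eqref{tame}, as does the periodic correction.

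For $|h|\le h_0$ we have $\nu\cdot K=\tau\cdot\nabla\partial_1\Phi$. With $a=a_h$ and $\varrho=|h||a|$, this reads
\begin{equation}\label{nK}
\nu\cdot K(ha)=\phi''(\varrho)\frac{a_1\,(a\cdot\tau)}{|a|^2}-\frac{\phi'(\varrho)}{\varrho}\,\frac{a_2\,a^\perp\cdot(\tau-a)}{|a|^2}.
\end{equation}
We estimate the integrand of $I$ in $C^r$ for each fixed $h$, using \eqref{tame} and $\|a_h\|_{C^r}\le\|\tau\|_{C^r}$. By \eqref{phi}, the first term of \eqref{nK} contributes at most $\mathsf m(h)(1+\|\tau\|_{C^r})$, where $\int\mathsf m\le C$.

In the second term, the coefficient of $\tau-a$ and all its derivatives in $a$ are $O(1/|h|)$. The integrand now contains the two factors $\tau-a_h$ and $\tau\cdot\nu(\cdot-h)$. By \eqref{low}, each is $O(|h|^{\gamma_0/2})$ in $L^\infty$. In every term of the tame product estimate, at least one of them is measured in $L^\infty$. So the contribution is at most $C|h|^{\gamma_0/2-1}(1+\|\tau\|_{C^r})$. The $L^\infty$ bounds are the same, without the last factor. Integration in $h$ proves \eqref{I}.

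\textit{Step 4.} By \eqref{tau}, \eqref{I} and \eqref{tame},
\[
\|\partial_t\tau\|_{C^r}\le C\big(1+\|B\circ z\|_{C^r}\big)\big(1+\|\tau\|_{C^r}\big).
\]
The proposition follows from \eqref{B} and Gr\"onwall's lemma.
\end{proof}

\section{Well-posedness and the infinite Prandtl number limit}\label{s5}
\begin{proof}[Proof of Theorem \ref{thm:main}]
\textit{Existence.} Fix $\ep$ and let $n\to\infty$. By Propositions \ref{prop:ap} and \ref{prop:base}, the flows $X^n$ and their inverses are equicontinuous in $(t,x)$. Along a subsequence they converge locally uniformly to a measure-preserving $X$ and its inverse, and $u^n\rightharpoonup u$ in $L^2_T(\dot H^\alpha)$. Since $u^n$ is bounded in $L^2_T(C^{1-2/p})$, the map $X$ is the flow of $u$. Also $\theta^n\to\theta_0\circ X_t^{-1}$ in $C([0,T];L^q)$ for $q<\infty$.

If $\ep>0$, the Aubin-Lions lemma gives $u^n\to u$ in $C([0,T];L^2_{\rm loc})$. Then \eqref{class} follows from Proposition \ref{prop:ap}, \eqref{L1} and Fatou's lemma. So for every $\ep\in[0,1]$ the limit is a solution. Finally, the curves $z^n$ converge uniformly together with their first derivatives, and the bound of Proposition \ref{prop:top} passes to the limit. This gives \eqref{main}.

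\textit{Uniqueness.} We compare flows, as in \cite[Section 2.3]{MP94}. Let $(u^i,\theta^i)$, $i=1,2$, be two solutions. Their velocities lie in $L^1_T(LL)$, so $\theta^i=\theta_0\circ(X^i_t)^{-1}$. Put
\[
U=u^1-u^2,\qquad\vartheta=\theta^1-\theta^2,\qquad Q=\int_{D_0}|X_t^1-X_t^2|^2 .
\]
The function $x\log(e+1/x)$ is concave, so Jensen's inequality gives
\begin{equation}\label{Q}
Q'\le2\sqrt Q\,\|U\|_{L^2}+C\|u^2\|_{LL}\,Q\log(e+1/Q).
\end{equation}
We have $\int\vartheta\psi=\int_{D_0}\theta_0\,(\psi(X^1_t)-\psi(X^2_t))$. Combine this with the inequality
\[
|\psi(x)-\psi(y)|\le C|x-y|\big(\mathcal M\nabla\psi(x)+\mathcal M\nabla\psi(y)\big),
\]
where $\mathcal M$ is the maximal function. We obtain $\|\vartheta\|_{H^{-1}}\le C\sqrt Q$. Taking $\psi=e^{-ix\cdot\xi}$ also gives $|\widehat\vartheta(\xi)|\le C|\xi|\sqrt Q$. If $\ep=0$, these two bounds imply $\|U\|_{L^2}\le C\sqrt Q$, since $\frac12\le\alpha<1$. Osgood's lemma then gives $Q=0$.

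Let $\ep>0$. Put $\mathcal J=(1-\Delta)^{-1/2}$ and $E=\langle U,\mathcal JU\rangle$, and test the equation for $U$ with $\mathcal JU$. Since $\alpha\ge\frac12$,
\[
\langle\Lambda^{2\alpha}U,\mathcal JU\rangle\ge c\|U\|_{L^2}^2-CE,\qquad|\langle\vartheta e_2,\mathcal JU\rangle|\le C\sqrt Q\,\|U\|_{L^2}.
\]
For any $\delta>0$, Sobolev embedding and interpolation give
\[
|\langle U\cdot\nabla u^2,\mathcal JU\rangle|\le C\|\nabla u^2\|_{L^p}\|U\|_{L^2}\|U\|_{H^{2/p-1}}\le\delta\|U\|_{L^2}^2+C_\delta E .
\]
Choose $N$ with $\|u^1-S_Nu^1\|_{L^\infty}\le\delta$ on $[0,T]$. The commutator $[\mathcal J,S_Nu^1\cdot\nabla]$ has order $-1$, so
\[
|\langle u^1\cdot\nabla U,\mathcal JU\rangle|\le\delta\|U\|_{L^2}^2+\tfrac12|\langle[\mathcal J,S_Nu^1\cdot\nabla]U,U\rangle|\le\delta\|U\|_{L^2}^2+C_\delta E .
\]
For small $\delta$ we obtain $\ep E'+c\|U\|_{L^2}^2\le C(E+Q)$. We add \eqref{Q} and apply Osgood's lemma to $Q+\ep E$. This gives $Q=E=0$.
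\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
The bounds used above for the convergence of $X^n$, $\theta^n$ and $z^n$, and for the weak convergence of $u^n$, are independent of $\ep$. So the same compactness holds as $\ep\to0$. Since $u^\ep$ is bounded in $L^2_T(L^\infty)$, the term $\ep(\partial_tu^\ep+\dv(u^\ep\otimes u^\ep))$ tends to zero in distributions. Every limit point lies in $L^2_T(\dot H^\alpha)$ and satisfies the fractional Stokes equation, so it solves $(\mathrm{ST}_\alpha)$. By uniqueness the whole family converges.

The constant-speed parametrizations of period one that start at $X^\ep_t(z_0(0))$ converge uniformly. By \eqref{main} and interpolation, they converge in $C^r$ for $r<k+\gamma$.
\end{proof}

\section{Loss of regularity in the supercritical regime}\label{s6}
In this section $\beta=1-2\alpha\in(0,1)$. We use Bony's decomposition $fg=T_fg+T_gf+R(f,g)$; see \cite[Chapter 2]{BCD11}.

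\begin{proposition}\label{prop:back}
Let $\one_{D(t)}$ solve $(\mathrm{ST}_\alpha)$ on $[0,1/M]$, with $\|\partial D(t)\|_{1+1/M}\le M$. Suppose that $0\in\partial D_0$ and $\nu_2(0)\ge1/M$. Then, for every $m$, the curve $\partial D_0$ is near $0$ the graph of an $m$ times continuously differentiable function $h_0$, and $|h_0^{(m)}(0)|\le C(m,M)$.
\end{proposition}
\begin{proof}
Fix an irrational number $\gamma$ with $0<\gamma<\min(1/M,\beta)$. Constants depend only on $\alpha$, $M$ and the order of regularity under consideration.

\textit{Step 1: the graph equation.} We have $u=\partial_1\Phi*\nabla^\perp\theta$, where now $\Phi=c_\alpha|x|^{2\alpha}$ with $c_\alpha>0$. On $\TT^2$ a smooth function is added near the origin. The velocity is bounded and continuous, so $|D(t)\triangle D(t')|\le C|t-t'|$. Up to translations, the admissible curves form a compact set in $C^{1+\gamma}$. Hence $t\mapsto\partial D(t)$ is continuous in $C^{1+\gamma}$, with a uniform modulus.

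So there are $\rho,L,T_1>0$ with the following property. For $t\le T_1$, in the box $|x_1|<4\rho$, $|x_2|<8L\rho$, the set $D(t)$ is $\{x_2<h(x_1,t)\}$, where $|h|\le5L\rho$, $|h_x|\le L$ and $\|h\|_{C^{1+\gamma}}\le C$. On the graph, the transport equation reads $h_t=u_2-h_xu_1$.

Let $\chi_1$ be an even cutoff, equal to $1$ near $0$ and supported in $(-\rho,\rho)$. Let $\chi_2$ equal $1$ on $[-L\rho,L\rho]$ and be supported in $(-2L\rho,2L\rho)$. The kernel $(1-\chi_1(x_1)\chi_2(x_2))\partial_1\Phi$ is smooth, so it produces a velocity $U$ with bounded derivatives of all orders. In the box, $\nabla^\perp\theta=(1,h_x)\,\dd x_1$ on the graph. With $g=h_x$ we obtain, for $|x|<2\rho$,
\begin{equation}\label{graph}
h_t=\mathcal N:=\int\varpi(y)H(a_y)\,d_y\,\dd y+U_2(x,h)-g\,U_1(x,h),
\end{equation}
where
\begin{align*}
\varpi(y)&=\chi_1(y)\,y|y|^{2\alpha-2},&H(a)&=2\alpha c_\alpha(1+a^2)^{\alpha-1},\\
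a_y(x)&=\frac{h(x)-h(x-y)}y,&d_y(x)&=g(x-y)-g(x).
\end{align*}
Assume that $h$ is bounded in $C^{1+s}(-4\rho,4\rho)$ for $t\le T_1$, where $s$ is a positive multiple of $\gamma$. We will bound $h$ in $C^{1+s+\gamma}(-\rho,\rho)$ for $t\le T_1/2$. Iterating this with $\rho/4$ and $T_1/2$ proves the proposition. After a cutoff outside $[-3\rho,3\rho]$, we may regard $h$ and $\mathcal N$ as functions on $\RR$.

\textit{Step 2: paralinearization.} Call a term \textit{negligible} if its $q$-th dyadic block is $O(2^{-q(s+2\alpha+\gamma)})$ in $L^\infty$. Since $2\alpha+\gamma<1$, terms in $C^{1+s}$ are negligible. We have $\|a_y\|_{C^s}\le C$ and $\|a_y\|_{C^{1+s}}\le C/|y|$. By \eqref{tame},
\[
\|\Delta_qH(a_y)\|_{L^\infty}\le C2^{-qs}\min\big(1,(2^q|y|)^{-1}\big),
\]
and therefore
\begin{equation}\label{int}
\int|\varpi(y)|\,|y|^\sigma\|\Delta_qH(a_y)\|_{L^\infty}\dd y\le C2^{-q(s+2\alpha+\sigma)}\qquad\text{for }\sigma\in\{0,\gamma\}.
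\end{equation}
We also have $\|d_y\|_{L^\infty}\le C|y|^\gamma$ and $\|\Delta_qd_y\|_{L^\infty}\le C2^{-q\gamma}$. So \eqref{int} shows that $T_{d_y}H(a_y)$ and $R(d_y,H(a_y))$ give negligible contributions to \eqref{graph}. It also shows that $b_0=\int\varpi H(a_y)\,\dd y$ is bounded in $C^{2\alpha+\gamma}$.

Write $H(a_y)=H(g)+e_y$. Then $|e_y|\le C|y|^\gamma$ and $|\partial_ye_y|\le C|y|^{\gamma-1}$, and
\[
\int\varpi\,T_{H(a_y)}d_y\,\dd y=-T_{b_0}g+T_{H(g)}(\varpi*g)+\sum_l\int\varpi(y)\,S_{l-1}e_y(x)\,\Delta_lg(x-y)\,\dd y .
\]
The $l$-th term of the sum has spectrum in an annulus of size $2^l$, and it is $O(2^{-l(s+2\alpha+\gamma)})$. For $|y|\le2^{-l}$ this follows by taking absolute values. For $|y|\ge2^{-l}$ we write $\Delta_lg(x-y)=-\partial_y\Delta_lh(x-y)$ and integrate by parts, using $|\partial_y(\varpi S_{l-1}e_y)|\le C|y|^{2\alpha+\gamma-2}$. So the sum is negligible.

The Fourier transform of $y|y|^{2\alpha-2}$ is $-ic'\operatorname{sgn}(\xi)|\xi|^{-2\alpha}$, with $c'=2\int_0^\infty y^{2\alpha-1}\sin y\,\dd y>0$. Thus $\varpi*g-c'\Lambda^\beta h$ is the convolution of $h$ with an integrable function, and lies in $C^{1+s}$. The terms $U_2(x,h)$ and $gU_1-T_{U_1}g$ lie in $C^{1+s}$ as well. Up to negligible terms, we have found
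\[
\mathcal N=-T_bh_x+T_a\Lambda^\beta h,\qquad b=b_0+U_1(x,h)\in C^{2\alpha+\gamma},\qquad a=c'H(g)\in C^\gamma,\quad a\ge c>0 .
\]

\textit{Step 3: backward smoothing.} Recall the standard bound
\[
\|\Delta_qT_bf-b\Delta_qf\|_{L^\infty}\le C2^{-q(\sigma+r)}\|b\|_{C^\sigma}\|f\|_{C^r},\qquad0<\sigma<1,\quad r>0 .
\]
Let $\zeta\in C_c^\infty(-2\rho,2\rho)$ equal $1$ on $[-\rho,\rho]$, and put $h_q=\Delta_q(\zeta h)$. Commuting $\zeta$ with $\Delta_q$ on $\mathcal N\in C^s$, and with $\Delta_q\partial_x$ and $\Delta_q\Lambda^\beta$ on $h$, costs $O(2^{-q(1+s)})$. Hence
\[
\partial_th_q+b\,\partial_xh_q-a\Lambda^\beta h_q=O(2^{-q(s+2\alpha+\gamma)}).
\]
Evaluate this at a maximum point of $|h_q|$. For $q\geq0$ and almost every $t$, Lemma \ref{lem:max} gives
\[
\tfrac{\dd}{\dd t}\|h_q\|_{L^\infty}\ge c2^{q\beta}\|h_q\|_{L^\infty}-C2^{-q(s+2\alpha+\gamma)}.
\]
Integrating backward from $T_1$, we get
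\[
\|h_q(t)\|_{L^\infty}\le Ce^{-c2^{q\beta}(T_1-t)}+C2^{-q(1+s+\gamma)} .
\]
This is the required bound for $t\le T_1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
A solution as in (1) satisfies the hypotheses of Proposition \ref{prop:back} for all large $M$, after a translation, at any point where $\nu_2>0$. This proves (1).

For (2), Borel's lemma provides a smooth $h_0$ with $h_0(0)=h_0'(0)=0$ and $h_0^{(m)}(0)>C(m,m)$ for all $m\ge2$. Let $D_0$ be a smooth bounded simply connected domain which coincides with $\{x_2<h_0(x_1)\}$ near $0$. A solution would contradict Proposition \ref{prop:back} with $M=m$ large.

For (3), suppose that the norms stay bounded along a sequence $\ep\to0$. The energy inequality bounds $u^\ep$ in $L^2_T(\dot H^\alpha)\subset L^2_T(L^{2/(1-\alpha)})$, and hence $\partial_t\theta^\ep$ in $L^2_T(H^{-1})$. It also bounds the displacement of the centre of mass, so the patches stay in a bounded set. A subsequence of $\theta^\ep$ therefore converges in $C([0,T];L^2)$ to some $\one_{D(t)}$, with $\sup_t\|\partial D(t)\|_{1+\gamma}<\infty$. The inertial term tends to zero in distributions, so the limit solves $(\mathrm{ST}_\alpha)$. This contradicts (2).
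\end{proof}

\section{Proof of Lemma \ref{lem:str}: striated estimates}\label{s7}
Since $\dv W=0$, if an operator $A$ has kernel $\mathsf k(x,y)$, then $\ad A$ has kernel $(\partial_{W(x)}+\partial_{W(y)})\mathsf k$. Write $\{f\}=f(x)-f(y)$. This derivation sends $\{f\}$ to $\{\partial_Wf\}$, and $\mathsf h(x-y)$ to $\{W\}\cdot\nabla\mathsf h(x-y)$. So if $A$ is convolution with $\mathsf h$ and $i\ge1$, the kernel of $\ad^iA$ is
\begin{equation}\label{faa}
\{Y_i\}\cdot\nabla\mathsf h(x-y)+\sum_{m\ge2}\ \sum_{i_1+\dots+i_m=i}c_{i_1\dots i_m}\nabla^m\mathsf h(x-y)\big[\{Y_{i_1}\},\dots,\{Y_{i_m}\}\big].
\end{equation}
Each of the conditions $\int\mathsf k\,\dd x=0$ and $\int\mathsf k\,\dd y=0$ is preserved by $\ad$.

Fix $\delta\in(0,1)$. Call $A$ a \textit{$q$-operator} if its kernel has the following two properties. It is bounded by $C2^{2q}\langle2^q(x-y)\rangle^{-4}$. Its increments of size $|h|\le2^{-q}$, in $x$ or in $y$, are bounded by $(2^q|h|)^{1-\delta}$ times the same quantity. In the operator norm on $L^\infty$, the H\"older regularity of the kernel gives
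\begin{equation}\label{o1}
\|\Delta_lA\|+\|A\Delta_l\|\le C2^{-(1-\delta)(l-q)}\qquad(l\ge q).
\end{equation}
For $l<q$, subtracting a value of the kernel of $\Delta_l$ gives
\begin{equation}\label{o2}
\|\Delta_lA\|\le C2^{l-q}\ \text{ if }\int\mathsf k\,\dd x=0,\qquad\|A\Delta_l\|\le C2^{l-q}\ \text{ if }\int\mathsf k\,\dd y=0 .
\end{equation}
Let $\mathsf h=2^{2q}\mathsf h_0(2^q\cdot)$, with $\mathsf h_0$ in a bounded subset of $\mathcal S$. A term of \eqref{faa} with $m$ differences is then $2^{qm\delta}$ times a $q$-operator. Indeed, each difference is $O(|x-y|^{1-\delta})$, has increments $O(|h|^{1-\delta})$, and comes with one derivative of $\mathsf h$.

\begin{proof}[Proof of Lemma \ref{lem:str}]
(1) Write $P=\sum_{q\ge0}2^{q\sigma}P_q\widetilde\Delta_q$. Here $P_q$ and $\widetilde\Delta_q$ are convolutions of the above form, whose symbols are supported in annuli of size $2^q$. Their kernels have integral zero, and
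\[
\ad^i(P_q\widetilde\Delta_q)=\sum_{i'=0}^i\binom i{i'}\ad^{i'}P_q\ \ad^{i-i'}\widetilde\Delta_q .
\]
For small $\delta$ we have $|s|<1-\delta$. So \eqref{o1} and \eqref{o2} give
\[
\|(\ad^{i-i'}\widetilde\Delta_q)f\|_{L^\infty}\le C2^{q((i-i')\delta-s)}\|f\|_{C^s}.
\]
Applying them again to the left factor, we find
\[
\|\Delta_l(\ad^iP)f\|_{L^\infty}\le C\sum_q2^{-(1-\delta)|l-q|}2^{q(\sigma-s+i\delta)}\|f\|_{C^s}\le C2^{l(\sigma-s+i\delta)}\|f\|_{C^s},
\]
provided that $|s-\sigma|+(i+1)\delta<1$.

(2) The operator consists of the terms with $m\ge2$ in \eqref{faa}, for $i=j+1$. These involve only $Y_1,\dots,Y_j$. The $q$-th dyadic piece of such a term is $2^{-q(1-m\delta)}$ times a $q$-operator. Use \eqref{o1} for $q\le l$ and the trivial bound for $q>l$. The $l$-th block of the sum is then $O(2^{-l(1-m\delta)}\|f\|_{L^\infty})$, and $\delta$ is arbitrarily small.

(3) The $q$-th piece of $[P,u\cdot\nabla]$ has kernel $-\{u\}\cdot\nabla\mathsf h(x-y)$, whose integral in $x$ vanishes. After applying $\ad^i$, each term has at most $i+1$ differences, exactly one of which has the form $\{\partial_W^{i'}u\}$ with $i'\le i$. So this piece is $2^{q(i+1)\delta}\sum_{i'\le i}\|\partial_W^{i'}u\|_{C^{1-\delta}}$ times a $q$-operator. Summing over $q$ with \eqref{o1} and \eqref{o2} gives the claim.

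(4) For $i\geq1$, the function $\partial_W^i\Delta_{-1}f$ is a sum of terms $\nabla^m\Delta_{-1}f\,[Y_{i_1},\dots,Y_{i_m}]$. Bernstein's inequality concludes.

(5) For Lipschitz fields, \eqref{faa} bounds the kernel of $\ad^iS_n$ by $C2^{2n}\langle2^n(x-y)\rangle^{-4}$. Young's inequality concludes.
\end{proof}

\end{document}
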